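\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fit}{\textsc{Fit}}
\newtcolorbox{plainbox}{colback=white,arc=1mm,boxrule=0.25mm}

\title{Decision trees are learnable by forests in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time query algorithm that learns every decision tree, under every distribution, with a hypothesis that is a \emph{forest}: a weighted vote of polynomially many decision trees. The algorithm is deterministic and works in the model of exact learning. In contrast, it is NP-hard to find a single tree whose size is within any constant factor of optimal (Koch--Strassle--Tan 2023, 2024). The polynomial-time learners known since the 1990s abandon trees altogether and return depth-3 formulas or multiplicity automata.

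Our technique is to fix a random half of the variables according to an example. However deep the tree is, what remains is a sparse polynomial in the literals of that example, and the target can be reassembled from a few such polynomials. The same technique \emph{properly} learns sums of trees, the models produced by gradient boosting, from queries to their scores and with polynomial blow-up in size.

We also show that any sum of trees, even over real-valued features, can be compressed in randomized polynomial time to an exactly equivalent one whose size is quadratic in the optimum.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Decision trees are used in two ways. A single small tree is valued because a person can read it. An \emph{ensemble}, which adds up the outputs of many trees, is valued for its accuracy, and is what gradient boosting and its implementations produce~\cite{Fri01,CG16}. In both cases one would like an efficient algorithm that is guaranteed to find a small model whenever one exists.

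We study this question in Valiant's PAC model with queries~\cite{Val84} and in Angluin's model of exact learning~\cite{Ang88}. For a single tree, Koch, Strassle, and Tan~\cite{KST23} proved that learning with a hypothesis of optimal size is NP-hard even with queries. They went on to conjecture that no polynomial-time learner can output a tree of any size. As a long-term goal, they proposed finding efficient algorithms that get around their lower bound for as many distributions as possible.

\paragraph{This work.} We show that the lower bound can be avoided for \emph{all} distributions, with a hypothesis that is still made of trees. An \emph{ensemble} is a sum of decision trees with numbers at their leaves, and its \emph{size} is its total number of nonzero leaves. A \emph{forest} is the classifier obtained by comparing an ensemble with a threshold, that is, a weighted vote of trees.

\begin{plainbox}
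\begin{theorem}\label{thm:exact}
There is a deterministic algorithm that, given membership and equivalence queries to a size-$s$ decision tree $f:\zo^n\to\zo$, runs in time $\poly(n,s)$ and outputs a forest that computes $f$. The output, and every equivalence query, is a forest of $\poly(s,\log n)$ trees, each of which computes a conjunction.
\end{theorem}
\end{plainbox}

Equivalence queries can be simulated with random examples~\cite{Ang88}, so this is also a PAC learner with queries under every distribution. To our knowledge, no earlier polynomial-time algorithm produced a tree ensemble of any kind in this generality.

Our second theorem allows the target to be an ensemble as well. Thus ensembles are \emph{properly} learnable, in the weak sense that permits a polynomial increase in size.

\begin{plainbox}
\begin{theorem}\label{thm:pac}
Let $\F$ be $\mathbb{Q}$ or a finite field. There is an algorithm that, given queries to a size-$s$ ensemble $f:\zo^n\to\F$ and random examples from an arbitrary distribution $\cD$, runs in time $\poly(n,s,1/\eps,\log(1/\delta))$ and with probability $1-\delta$ outputs an ensemble $h$ of size $O(s^4/\eps^2)$ such that $\Pr_{x\sim\cD}[h(x)\ne f(x)]\le\eps$.
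\end{theorem}
\end{plainbox}

Our third theorem concerns minimization, where the model is given explicitly and must be preserved on every input. Here the features may be real numbers, tested against thresholds.

\begin{plainbox}
\begin{theorem}\label{thm:min}
Let $\F$ be $\mathbb{Q}$ or a finite field. There is a randomized polynomial-time algorithm that, given an ensemble $f:\mathbb{R}^n\to\F$, outputs an ensemble that computes $f$ everywhere and has expected size at most $\OPT^2$. Here $\OPT$ is the size of the smallest ensemble computing $f$.
\end{theorem}
\end{plainbox}

\subsection{Background and Context}

\paragraph{Hypotheses that are single trees.} The algorithm of Ehrenfeucht and Haussler~\cite{EH89} takes time $n^{O(\log s)}$ and may return a tree of that size. Under the uniform distribution, queries bring the time down to almost polynomial~\cite{BLQT22}. Under arbitrary distributions, it is NP-hard for a query learner to find a tree of size $s$~\cite{KST23}, or of size $Cs$ for any constant $C$~\cite{KST24}. Size $2^{(\log s)^\gamma}s$ is also out of reach for every $\gamma<1$, unless SAT has randomized quasipolynomial-time algorithms~\cite{KST24}. Minimizing a given tree is NP-hard~\cite{ZB00}, even within any constant factor~\cite{Sie08}.

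\paragraph{Hypotheses that are not trees.} Two polynomial-time query algorithms handle all trees and all distributions. Bshouty's~\cite{Bsh93} returns a depth-3 formula. The algorithm of Beimel, Bergadano, Bshouty, Kushilevitz, and Varricchio~\cite{BBBKV00} returns a multiplicity automaton, which is an iterated matrix product. It also learns the ensembles of Theorem~\ref{thm:pac}, again improperly. Multiplying out either kind of hypothesis can give exponentially many terms.

\paragraph{Hypotheses that are polynomials.} A sparse polynomial is an ensemble, since each monomial is a conjunction. Schapire and Sellie~\cite{SS96} learn sparse polynomials exactly, and this covers trees of logarithmic depth. Kushilevitz and Mansour~\cite{KM93} and Bshouty and Mansour~\cite{BM02} handle deeper trees under the uniform distribution and under bounded product distributions, where long paths are rarely followed. Under an arbitrary distribution the long paths can carry all of the probability.

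\subsection{Other related work}

An ensemble over Boolean features is a low-rank tensor of order $n$ whose factors come from $\{1,x_i,1-x_i\}$. General reconstruction algorithms for low-rank tensors~\cite{BSV21,PSV22} run in polynomial time only when the rank is constant or grows very slowly. Over $\F_2$, ensembles are the exclusive sums of products studied in logic synthesis~\cite{Sas93}.

We use several known ideas. Letting an example choose the polarity of each variable goes back to Bshouty's monotone theory~\cite{Bsh93}. The low rank of a tree across a partition of its variables underlies~\cite{BBBKV00}. Recovering a matrix from some of its rows and columns is the skeleton decomposition~\cite{GTZ97}. The determinant argument in Section~\ref{sec:exact} is standard in online learning (see, e.g.,~\cite{APS11}).

The expansions in Section~\ref{sec:min} generalize pseudo-Kronecker expressions~\cite{Sas93}. Braulov, Filmus, and Smal~\cite[Lemma 3.1]{BFS26} showed, in the setting of proof complexity, that repeatedly eliminating the least frequent of $1,x_i,1-x_i$ from a \emph{known} sum of conjunctions costs only a polynomial. Our Lemma~\ref{lem:size} is a variant of their inequality that does not require knowing the sum. Running recursive calls in parallel until one finishes is an idea from~\cite{EH89,BP96}.

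\subsection{Technical remarks about the theorems}

\paragraph{The form of the hypothesis.} The forest in Theorem~\ref{thm:exact} is a threshold of conjunctions, which is a circuit of depth two. Its weights are rationals of polynomial bit length. We do not obtain an unweighted majority vote.

\paragraph{Other targets.} Theorem~\ref{thm:exact} holds for every DNF with $s$ pairwise disjoint terms. Theorem~\ref{thm:pac} assumes nothing about the depth of the trees or their leaf values, and different trees may cancel one another. Over $\F_2$ it properly learns XORs of terms.

\paragraph{The queries are needed.} Under subexponential LWE, decision trees cannot be learned in polynomial time from random examples with any hypothesis~\cite{Var26}. Theorem~\ref{thm:pac} also needs the score of the ensemble rather than the thresholded label. Thresholded ensembles include DNFs, for which queries do not help under standard cryptographic assumptions~\cite{AK95}.

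\section{Technical Overview}

\subsection{Why deep trees call for a new technique}

Fix a point $b\in\zo^n$ and let $z_i=\one[x_i=b_i]$. A conjunction with $k$ literals that are false at $b$ expands into $2^k$ monomials in the $z_i$. So a tree is a sparse polynomial if one point $b$ nearly satisfies all of its paths.

There need not be such a point. The function ``all $n$ bits are equal'' has a tree with $2n$ leaves, but it has at least $2^{n/2}-1$ monomials for every choice of $b$. Its two long conjunctions need different bases. A learner would have to separate them first, but it sees only their sum. In a general tree there are paths at all distances from $b$, so there is no natural cutoff between the ones to keep and the ones to remove.

\subsection{Overview of our proofs and techniques}

\subsubsection{The core reduction}

Split the variables at random into two sets $L$ and $R$, and fix those in $R$ according to $b$. We call the resulting function a \emph{slice}. A conjunction with $k$ literals false at $b$ survives with probability $2^{-k}$, and if it survives it expands into $2^k$ monomials. These two factors cancel for every $k$.

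\begin{plainbox}
\begin{center}\textbf{The core reduction}\end{center}
\begin{itemize}
\item[$\circ$] For each $b$, the slices $x\mapsto f(x_L,b_R)$ and $x\mapsto f(b_L,x_R)$ each have at most $s$ monomials in expectation, in the basis determined by $b$.
\item[$\circ$] The matrix $[f(x_L,y_R)]_{x,y}$ has rank at most $s$. So $f$ is a bilinear form in at most $s$ slices of each kind.
\end{itemize}
\end{plainbox}

Sparse slices can be learned by the Schapire--Sellie algorithm. A monomial on $L$ times a monomial on $R$ is a conjunction, even when the two use different bases. We never have to decide which paths are close to $b$, or to recover any path of the target. Taking the points $b$ from a random sample proves Theorem~\ref{thm:pac}.

\subsubsection{Exact learning}

A counterexample may depend on our split, and so its slices may be dense. We therefore average over a list of splits chosen so that \emph{every} point has sparse slices for nearly all of them. For the average to be accurate, the few bad splits must not produce huge values. We ensure this by regularizing the matrix inverse in the bilinear form. A determinant potential then bounds the number of slices that each split needs.

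\subsubsection{Minimization}

Theorem~\ref{thm:min} requires equality on all inputs, and uses a different argument. We expand the function one feature at a time in terms of its jumps across thresholds. The jumps sum to zero, so any one of them can be left out. We would like to leave out the most complex one, but identifying it seems to require expanding them all. Instead we expand them in parallel until only two remain, and leave out one of those two at random. This gives quadratic size in polynomial time.

\section{Discussion and future work}

Table~\ref{tab} compares Theorem~\ref{thm:exact} with earlier results. Our work does not settle the conjecture of~\cite{KST23} about single trees. It shows that such a lower bound cannot extend to a weighted vote of trees.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Hypothesis} & \textbf{Complexity} & \textbf{Reference}\\ \hline
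One tree of size $O(s)$ & NP-hard & \cite{KST23,KST24}\\ \hline
One tree of size $n^{O(\log s)}$ & $n^{O(\log s)}$ time & \cite{EH89}\\ \hline
Depth-3 formula & polynomial time & \cite{Bsh93}\\ \hline
Multiplicity automaton & polynomial time & \cite{BBBKV00}\\ \hline
Forest & polynomial time & Theorem~\ref{thm:exact}\\ \hline
\end{tabular}
\caption{Learning size-$s$ decision trees with queries under arbitrary distributions.}
\label{tab}
\end{table}

Our two learning theorems are for Boolean features. With ordered features a path can bound one coordinate from both sides, and slices are no longer sparse polynomials. Theorem~\ref{thm:min} suggests that this obstacle can be overcome.

\begin{conjecture}
Size-$s$ ensembles of threshold trees over $[m]^n$ can be PAC learned with queries in time $\poly(n,m,s,1/\eps)$, with an ensemble as the hypothesis.
\end{conjecture}

It would also be interesting to know whether the forest in Theorem~\ref{thm:exact} can be replaced by an unweighted majority, or by a DNF. Finally, we have not optimized the polynomials in Theorems~\ref{thm:exact} and~\ref{thm:pac}, and they are far from practical.

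\section{Preliminaries}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. Logarithms are base 2. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. Running times may depend polynomially on the bit length of the leaf values.

\paragraph{Trees, ensembles, and forests.} The size of a decision tree is its number of leaves. The indicator of reaching a leaf is a conjunction of literals, and each conjunction is computed by a tree with one nonzero leaf. So a function on $\zo^n$ has an ensemble of size at most $s$ if and only if it can be written as
\begin{equation}\label{eq:rep}
f=\sum_{\ell=1}^s c_\ell T_\ell
\end{equation}
with $c_\ell\in\F$ and conjunctions $T_\ell$. A forest is a function $\one[H(x)\ge 1/2]$, where $H$ is an ensemble over $\mathbb{Q}$.

\paragraph{Learning.} A membership query returns $f(x)$ for a chosen $x$. An equivalence query submits a hypothesis, and either confirms that it equals $f$ or returns an arbitrary point where the two differ. The learner is given $n$ and $s$. We use two standard facts.

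\begin{fact}[Almost $k$-wise independence \cite{NN93,AGHP92}]\label{fact:kwise}
Given $n$, $k$, and $\eta\in(0,1)$, one can compute in time $\poly(n,k,1/\eta)$ a list of $O((k\log n/\eta)^2)$ strings in $\zo^n$ with the following property. On every set of $j\le k$ coordinates, every pattern occurs with frequency within $\eta$ of $2^{-j}$.
\end{fact}

\begin{fact}[Uniform convergence \cite{VC71}]\label{fact:vc}
Consider a family of sets of VC dimension $d$. With probability $1-\delta/2$, a sample of size $\poly(d,1/\eps,\log(1/\delta))$ estimates the probability of every set in the family to within $\eps/2$.
\end{fact}

\section{A reduction from ensembles to sparse polynomials}

Fix a representation~\eqref{eq:rep} of the target. It is used only in the analysis.

\subsection{Slices are sparse}

A \emph{split} is a partition $[n]=L\sqcup R$. We write $(x_L,y_R)$ for the string that agrees with $x$ on $L$ and with $y$ on $R$. Let $T_\ell^L$ and $T_\ell^R$ be the parts of $T_\ell$ on the two sides. Then
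\begin{equation}\label{eq:rank}
f(x_L,y_R)=\sum_{\ell=1}^s c_\ell\,T^L_\ell(x)\,T^R_\ell(y).
\end{equation}

\begin{definition}[Slices and light points]
The \emph{left slice} at $b\in\zo^n$ is $x\mapsto f(x_L,b_R)$, and the \emph{right slice} is $x\mapsto f(b_L,x_R)$. A \emph{$b$-monomial} is a product of functions $z_i=\one[x_i=b_i]$. Let $\Delta_\ell(b)$ be the set of variables whose literals in $T_\ell$ are false at $b$, and let
\[
w_L(b)=\sum_{\ell:\ \Delta_\ell(b)\subseteq L}2^{|\Delta_\ell(b)|},
\qquad
w_R(b)=\sum_{\ell:\ \Delta_\ell(b)\subseteq R}2^{|\Delta_\ell(b)|}.
\]
We say that $b$ is \emph{$t$-light} for the split if $w_L(b)+w_R(b)\le t$.
\end{definition}

\begin{lemma}[Sparsity of slices]\label{lem:slice}
If $b$ is $t$-light, then each slice at $b$ is a linear combination of at most $t$ $b$-monomials in its own variables. For a uniformly random split, every fixed $b$ is $t$-light with probability at least $1-2s/t$.
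\end{lemma}

\begin{proof}
The function $T_\ell(x_L,b_R)$ is zero unless $\Delta_\ell(b)\subseteq L$. In that case it is a $b$-monomial on $L$ times $\prod_{i\in\Delta_\ell(b)}(1-z_i)$, which expands into $2^{|\Delta_\ell(b)|}$ monomials. So the left slice has at most $w_L(b)$ monomials, and the right slice is symmetric.

For a random split, $\Pr[\Delta\subseteq L]=2^{-|\Delta|}$ for every set $\Delta$. Hence $\E[w_L(b)]=\E[w_R(b)]=s$, and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[A list of splits that is good for every point]\label{lem:list}
Given $\gamma\in(0,1)$, one can compute in time $\poly(n,s,1/\gamma)$ a list of $K=\poly(s/\gamma,\log n)$ splits such that every $b\in\zo^n$ is $\lceil 8s/\gamma\rceil$-light for at least a $1-\gamma$ fraction of them.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:kwise} with $k=\lceil\log(8s/\gamma)\rceil$ and $\eta=2^{-k}$, and view each string as a split. For a random split from the list and any set $\Delta$,
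\[
\Pr[\Delta\subseteq L]\le 2\cdot2^{-\min(|\Delta|,k)},
\]
and the same holds for $R$. Fix $b$. The probability that some $\Delta_\ell(b)$ of size more than $k$ lies within one side is at most $4s\cdot2^{-k}\le\gamma/2$. The sets of size at most $k$ contribute at most $4s$ to $\E[w_L(b)+w_R(b)]$. So their contribution exceeds $8s/\gamma$ with probability at most $\gamma/2$.
\end{proof}

\subsection{Learning a slice}

The next lemma is a version of the theorem of Schapire and Sellie~\cite{SS96}. We include a proof because we also run the learner on slices that are not sparse.

\begin{lemma}[Slice learner]\label{lem:ss}
Let $t\ge1$, and let $g$ be any $\F$-valued function of at most $n$ Boolean variables. There is a deterministic procedure with membership queries to $g$ that maintains a polynomial with at most $t$ monomials. Given a point where this polynomial differs from $g$, it either updates the polynomial or \emph{quits}, in time $\poly(n,t)$. It receives at most $(n+1)t+1$ such points. If $g$ has at most $t$ monomials, it never quits.
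\end{lemma}

\begin{proof}
Identify points with sets, so that the monomial indexed by $a$ is $u\mapsto\one[a\subseteq u]$. The procedure keeps a pool $P$ of points, initially empty. Its polynomial $h$ is the unique one that has its monomials in $P$ and agrees with $g$ on $P$. This is found by solving a triangular system.

Call $u$ \emph{wrong} if $h(u)\ne g(u)$. Let $P_k=\{a\in P:|a|\le k\}$. Call level $k$ \emph{stable} if no intersection of two members of $P_k$ is wrong.

To \emph{insert} a wrong point $u$, replace $u$ by $u\cap a$ for as long as there is an $a\in P$ such that $u\cap a$ is a wrong proper subset of $u$. Then add $u$ to $P$ and recompute $h$.

On receiving a wrong point, the procedure inserts it. Then, while some level is unstable, it takes the least unstable level $k$ and inserts a wrong intersection of two members of $P_k$. It quits if $|P|$ ever exceeds $(n+1)t$, or if $h$ has more than $t$ monomials once all levels are stable. The bounds on time and on the number of points received follow at once.

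\medskip\noindent\emph{Ranks.} Suppose that $g$ has at most $t$ monomials. For a set $Q$ of points, let $\rho(Q)$ be the rank of the matrix $[g(a\cap a')]_{a,a'\in Q}$. We have $\rho(Q)\le t$, because $\one[S\subseteq a\cap a']=\one[S\subseteq a]\,\one[S\subseteq a']$. We also have:
\begin{quote}
$(\ast)$ If a polynomial $p$ has all its monomials in $Q$ and agrees with $g$ on all pairwise intersections from $Q$, then $\rho(Q)$ is the number of monomials of $p$.
\end{quote}
Indeed, the matrix is then $Z^\top CZ$. Here $C$ is the diagonal matrix of nonzero coefficients of $p$, and $Z$ is the containment matrix between its monomials and $Q$. The matrix $Z$ has a square unitriangular submatrix that uses all of its rows.

\medskip\noindent\emph{Progress.} Whenever a point $u$ is added to $P$, level $j=|u|$ is stable just before the addition. For a received point, all levels are stable. In the other case, a wrong intersection of members of $P_k$ has size less than $k$, since points of $P$ are not wrong.

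Let $p$ be the part of $h$ of degree at most $j$. It agrees with $h$ on all sets of size at most $j$. By $(\ast)$, $\rho(P_j)$ is the number of monomials of $p$. Now let $p'$ be $p$ plus the monomial $u$ with the nonzero coefficient $g(u)-h(u)$. Then $p'(u)=g(u)$.

No member of $P_j$ contains $u$. So $p'$ agrees with $h$ on $a\cap a'$ and on $u\cap a$ for all $a,a'\in P_j$. The former points are not wrong by stability, and the latter are not wrong by the insertion rule. Applying $(\ast)$ to $p'$ gives $\rho(P_j\cup\{u\})=\rho(P_j)+1$.

No $\rho(P_k)$ ever decreases, so every insertion increases $\sum_{k=0}^n\rho(P_k)\le(n+1)t$. Thus $|P|\le(n+1)t$ throughout. When all levels are stable, $h$ has $\rho(P)\le t$ monomials by $(\ast)$. So the procedure never quits.
\end{proof}

We always run this procedure on a slice at $b$ in the variables $z_i=\one[x_i=b_i]$. A query to a slice is a single query to $f$.

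\section{Properly learning ensembles: Proof of Theorem~\ref{thm:pac}}

Let $t=\lceil 8s/\eps\rceil$ and $N=(st)^2=O(s^4/\eps^2)$.

\paragraph{The algorithm.} Draw a sample $X$, of a size specified below. Then repeat the following steps up to $\lceil\log(2/\delta)\rceil$ times, and output $0$ if no repetition succeeds.
\begin{enumerate}
\item Choose a uniformly random split.
\item For each $b\in X$, run the slice learner on both slices at $b$. Feed each learner points of $X$ on which it is wrong, until it quits or is correct on all of $X$. Let $Y\subseteq X$ consist of the points for which neither learner quits. For $b\in Y$, let $p_b$ and $q_b$ be the polynomials found for the left and right slices.
\item If $|Y|<(1-\eps/2)|X|$, go to the next repetition.
\item Query the matrix $A=[f(x_L,y_R)]_{x,y\in Y}$, and let $r$ be its rank. Find $I,J\subseteq Y$ of size $r$ such that the submatrix $A_{I,J}$ is invertible. Output
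\[
h(x)=\sum_{b\in J}\sum_{a\in I}p_b(x)\,\big(A_{I,J}^{-1}\big)_{b,a}\,q_a(x).
\]
\end{enumerate}

\paragraph{Size.} By~\eqref{eq:rank}, $r\le s$. Each $p_b$ is a combination of at most $t$ conjunctions on $L$, and each $q_a$ is a combination of at most $t$ conjunctions on $R$. So $h$ is an ensemble of size at most $N$.

\paragraph{Error on the sample.} By Lemmas~\ref{lem:slice} and~\ref{lem:ss}, $Y$ contains every $t$-light point of $X$. The expected fraction of $X$ that is not $t$-light is at most $\eps/4$. So each repetition passes Step 3 with probability at least $1/2$, and some repetition does with probability at least $1-\delta/2$.

Since $A_{I,J}$ is invertible and has the same rank as $A$, we have the skeleton identity $A=A_{Y,J}\,A_{I,J}^{-1}\,A_{I,Y}$. Its diagonal entry at $x\in Y$ reads
\[
f(x)=\sum_{b\in J}\sum_{a\in I}f(x_L,b_R)\,\big(A_{I,J}^{-1}\big)_{b,a}\,f(a_L,x_R)=h(x).
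\]
Hence $h$ errs on at most an $\eps/2$ fraction of $X$.

\paragraph{Generalization.} Consider the error sets $\{x:h(x)\ne f(x)\}$ of all ensembles $h$ of size at most $N$. There are at most $3^{nN}$ ways to choose $N$ conjunctions. Once they are chosen, $h-f$ lies in a linear space of dimension at most $N+1$.

Fix $d$ points. The zeros of $h-f$ among them are determined by the span of the evaluation functionals at those zeros, and this span is generated by at most $N+1$ of the points. So the error sets induce at most $3^{nN}(d+1)^{N+1}$ patterns on the $d$ points. Their VC dimension is therefore $O(nN+N\log N)$.

Take $|X|$ as in Fact~\ref{fact:vc}. With probability at least $1-\delta$, the output then has error at most $\eps$ under $\cD$. Every step takes polynomial time. \qed

\section{Exact learning by forests}\label{sec:exact}

In this section $\F=\mathbb{Q}$, and $f$ is a Boolean function that is a sum of at most $s$ conjunctions. This covers decision trees and disjoint DNFs. Let $m$ be the least positive integer such that
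\begin{equation}\label{eq:m}
2^m>(1+1600\,m^2s)^{2s},
\end{equation}
and let $\theta=1/(40\sqrt{ms})$. Note that $m=O(s\log(2s))$.

\subsection{A bounded skeleton}

Fix a split. By~\eqref{eq:rank}, there are vectors $\phi(x),\psi(x)\in\zo^s$ with $f(x_L,y_R)=\langle\phi(x),\psi(y)\rangle$.

\begin{definition}[Regularized skeleton]
Let $B=(b^{(1)},\dots,b^{(k)})$ be a list of points, which we call \emph{anchors}. Define
\[
M_{ij}=f(b^{(i)}_L,b^{(j)}_R),\qquad u(x)_j=f(x_L,b^{(j)}_R),\qquad v(x)_i=f(b^{(i)}_L,x_R).
\]
Let $W=(M^\top M+\tfrac1{16}I)^{-1}M^\top$ and $p_B(x)=u(x)^\top W\,v(x)$. If $B$ is empty, let $p_B=0$.
\end{definition}

The learner can evaluate $p_B$ with membership queries. For the analysis, let $\Phi$ and $\Psi$ be the $k\times s$ matrices with rows $\phi(b^{(i)})$ and $\psi(b^{(i)})$. Then $M=\Phi\Psi^\top$, $u(x)=\Psi\phi(x)$, and $v(x)=\Phi\psi(x)$. Call $x$ \emph{novel} for $B$ if
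\[
\phi(x)^\top(\Phi^\top\Phi+\theta^2I)^{-1}\phi(x)>1
\qquad\text{or}\qquad
\psi(x)^\top(\Psi^\top\Psi+\theta^2I)^{-1}\psi(x)>1.
\]
Removing anchors can only increase these quadratic forms. So a point that is novel for $B$ is novel for every sublist of $B$.

\begin{lemma}[The skeleton is bounded, and accurate on points that are not novel]\label{lem:ridge}
Suppose that $B$ has at most $m$ anchors. Then $|p_B(x)-f(x)|\le3m$ for every $x$. If $x$ is not novel for $B$, then $|p_B(x)-f(x)|\le1/4$.
\end{lemma}

\begin{proof}
For $\sigma\ge0$ we have $\sigma/(\sigma^2+\frac1{16})\le2$. The singular value decomposition of $M$ therefore gives
\[
\|W\|\le2,\qquad \|MW\|\le1,\qquad \|WM\|\le1,\qquad \|M-MWM\|\le\tfrac18 .
\]
The vectors $u(x)$ and $v(x)$ are Boolean and have at most $m$ entries. So $|p_B(x)|\le2m$, which proves the first statement.

Now suppose that $x$ is not novel. Let $y=(\Phi^\top\Phi+\theta^2I)^{-1}\phi(x)$, $\alpha=\Phi y$, and $e=\theta^2y$. Then
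\[
\phi(x)=\Phi^\top\alpha+e
\qquad\text{and}\qquad
\|\alpha\|^2+\|e\|^2/\theta^2=y^\top\phi(x)\le1.
\]
So $\|\alpha\|\le1$ and $\|e\|\le\theta$. In the same way, $\psi(x)=\Psi^\top\beta+e'$ with $\|\beta\|\le1$ and $\|e'\|\le\theta$. Since $\|\Phi\|,\|\Psi\|\le\sqrt{ms}$, each of $\Psi e$, $\Phi e'$, $e$, and $e'$ has norm at most $1/40$.

We have $u(x)=M^\top\alpha+\Psi e$ and $v(x)=M\beta+\Phi e'$. Expanding $p_B(x)$ and $f(x)=\langle\phi(x),\psi(x)\rangle$ gives
\begin{align*}
p_B(x)&=\alpha^\top MWM\beta+\alpha^\top MW\Phi e'+(\Psi e)^\top WM\beta+(\Psi e)^\top W\Phi e',\\
f(x)&=\alpha^\top M\beta+\alpha^\top\Phi e'+(\Psi e)^\top\beta+e^\top e'.
\end{align*}
Hence $|p_B(x)-f(x)|\le\frac18+\frac4{40}+\frac3{1600}<\frac14$.
\end{proof}

\begin{lemma}[Few points are novel]\label{lem:det}
A list in which every point is novel for the list of its predecessors has fewer than $m$ points.
\end{lemma}

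\begin{proof}
Consider $\det(I+\Phi^\top\Phi/\theta^2)\cdot\det(I+\Psi^\top\Psi/\theta^2)$, which equals $1$ for the empty list. By the matrix determinant lemma, appending a point multiplies each factor by one plus the corresponding quadratic form. So appending a novel point at least doubles the product.

For a list of $m$ points, $\Phi^\top\Phi$ and $\Psi^\top\Psi$ have trace at most $ms$. By the AM--GM inequality, the product is at most $(1+m/\theta^2)^{2s}=(1+1600\,m^2s)^{2s}$. This is less than $2^m$ by~\eqref{eq:m}.
\end{proof}

\subsection{Learning consequence: Proof of Theorem~\ref{thm:exact}}

Apply Lemma~\ref{lem:list} with $\gamma=1/(24m)$ to obtain $K$ splits, and let $t=\lceil8s/\gamma\rceil$.

\paragraph{The algorithm.} For each split $\pi$ we keep a list $B_\pi$ of anchors, initially empty. Each anchor has two slice learners with parameter $t$, one for each of its slices under $\pi$. Let $\tilde p_\pi$ be $p_{B_\pi}$ with every entry of $u$ and $v$ replaced by the current polynomial of its slice learner. Let
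\[
H=\frac1K\sum_\pi\tilde p_\pi .
\]
Ask the equivalence query $\one[H\ge1/2]$, and stop if it is correct. Otherwise let $x$ be the counterexample. Use membership queries to check every slice learner at $x$, do one of the following, and repeat.
\begin{itemize}
\item[$\circ$] \emph{Repair round.} If some slice learner is wrong at $x$, give it $x$. If it quits, delete its anchor from that split's list.
\item[$\circ$] \emph{Growth round.} Otherwise, append $x$ to $B_\pi$ for every $\pi$ with $|p_{B_\pi}(x)-f(x)|>1/4$, and start its slice learners.
\end{itemize}

\paragraph{Size.} We claim that every list has fewer than $m$ anchors, each novel for its predecessors. This holds initially. By Lemma~\ref{lem:ridge}, an appended point is novel for the current list, and deletions preserve novelty. Lemma~\ref{lem:det} then gives the bound on the length.

Hence $\tilde p_\pi$ is a combination of at most $(mt)^2$ conjunctions. Every hypothesis is therefore a forest of at most $K(mt)^2=\poly(s,\log n)$ conjunctions.

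\paragraph{Number of rounds.} In a growth round, $\tilde p_\pi(x)=p_{B_\pi}(x)$ for all $\pi$. Also $|H(x)-f(x)|\ge1/2$, because $x$ is a counterexample. Let $q$ be the fraction of splits to which $x$ is appended. By Lemma~\ref{lem:ridge},
\[
\tfrac12\le\tfrac14+3mq,\qquad\text{and so}\qquad q\ge\frac1{12m}>\gamma .
\]
By Lemma~\ref{lem:list}, $x$ is $t$-light for at least one of these splits. By Lemmas~\ref{lem:slice} and~\ref{lem:ss}, it is never deleted from that split's list.

So every growth round adds a permanent anchor, and there are at most $Km$ growth rounds. They start at most $2K^2m$ slice learners in total. Each repair round gives a point to one of these, so there are at most $2K^2m((n+1)t+1)$ repair rounds.

\paragraph{Runtime.} Each round takes polynomial time. All coefficients are obtained from linear systems of polynomial size with entries of polynomial bit length, so they too have polynomial bit length. The algorithm stops only when its forest equals $f$. \qed

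\section{Ensemble minimization}\label{sec:min}

We now allow trees over $\mathbb{R}^n$ with tests of the form $x_i<\tau$. The thresholds in the input ensemble cut $\mathbb{R}^n$ into a grid of cells on which $f$ is constant. Discarding untested features, we view $f$ as a function on $[m_1]\times\dots\times[m_n]$, where each $m_i\ge2$ is bounded by the input length.

A \emph{box} is the indicator of a product of intervals. For a function $g$ on a grid, let $N(g)$ be the least number of boxes having $g$ as a linear combination. Restricting an optimal ensemble to one point in each cell shows that $N(f)\le\OPT$. Conversely, each box of the grid is computed on $\mathbb{R}^n$ by a tree with one nonzero leaf. It therefore suffices to write $f$ using at most $N(f)^2$ boxes in expectation.

\subsection{A random representation of quadratic size}

Let $g(v,y)$ be a function whose first coordinate $v$ ranges over $[m]$. Set $g(0,y)=g(m+1,y)=0$. The \emph{jumps} of $g$ are the functions
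\[
d_p(y)=g(p+1,y)-g(p,y),\qquad p=0,\dots,m.
\]
They sum to zero. By telescoping, for any \emph{center} $c\in\{0,\dots,m\}$,
\begin{equation}\label{eq:center}
g(v,y)=\sum_{p<c}\one[p<v\le c]\,d_p(y)-\sum_{p>c}\one[c<v\le p]\,d_p(y).
\end{equation}
Note that the jump $d_c$ does not appear.

\begin{definition}[The representation $\cR(g)$]
If no coordinates remain, then $g$ is a constant, and $\cR(g)$ is that constant. It has size $1$, or size $0$ if $g=0$.

Otherwise, generate $\cR(d_0),\dots,\cR(d_m)$ independently, and let $X_0,\dots,X_m$ be their sizes. The \emph{leaders} are the two indices with the largest sizes, with ties broken by index. A fair coin chooses one leader as the center $c$. Then $\cR(g)$ is obtained by substituting into~\eqref{eq:center}. It has $\sum_{p\ne c}X_p$ boxes.
\end{definition}

By induction, $\cR(g)$ always computes $g$, and it has size $0$ exactly when $g\equiv0$.

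\begin{lemma}[Expected size]\label{lem:size}
The expected size of $\cR(g)$ is at most $N(g)^2$.
\end{lemma}

\begin{proof}
We use induction on the number of coordinates. The base case is clear. Fix a representation of $g$ with $N=N(g)$ boxes. A box whose first interval is $\{p+1,\dots,q\}$ contributes to $d_p$ and $d_q$, and to no other jump. Let $D_p$ be the number of boxes contributing to $d_p$. Then
\[
N(d_p)\le D_p\le N\qquad\text{and}\qquad\sum_pD_p=2N.
\]
Let $D_a=N-u$ and $D_{a'}=N-v$ be the two largest of these numbers, with $0\le u\le v$. The remaining $D_p$ sum to $u+v$, and each is at most $N-v$.

Given $X_0,\dots,X_m$, the expected size is $\sum_pX_p$ minus half the sum of the two largest $X_p$. This is at most $\sum_pX_p-(X_a+X_{a'})/2$. Taking expectations and using the inductive hypothesis, the expected size is at most
\begin{align*}
\frac{D_a^2+D_{a'}^2}{2}+\sum_{p\ne a,a'}D_p^2
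&\le\frac{(N-u)^2+(N-v)^2}{2}+(u+v)(N-v)\\
&=N^2-uv-\frac{v^2-u^2}{2}\ \le\ N^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Computing the representation}

The definition of $\cR(f)$ involves a recursion tree of exponential size. We identify each node with its function, and toss each node's coin once, when it is first needed. We show that only a small part of this tree has to be explored.

\paragraph{Testing for zero.} Suppose that $f$ is given as a combination of $S$ boxes. The function $g$ at any node is an explicit combination of at most $S$ boxes, each coefficient being an input coefficient up to sign. Whether $g\equiv0$ can be decided by the following standard method (cf.~\cite{RS05}).

Start with the span of the coefficient vector in $\F^S$. For each coordinate in turn, take each basis vector and each value $v$ of that coordinate, and zero out the entries of the boxes that exclude $v$. Keep a basis chosen from the resulting vectors. At the end, $g\equiv0$ if and only if the entries of every basis vector sum to zero.

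\paragraph{The procedure.} For a node $g$ and an integer budget $B\ge0$, the call $\Fit(g,B)$ returns $\cR(g)$ if its size is at most $B$, and returns ``too large'' otherwise. The answer to every call is stored and reused.
\begin{enumerate}
\item If $g\equiv0$, return the empty representation. Otherwise, if $B=0$, return ``too large''. Otherwise, if no coordinates remain, return the constant $g$.
\item Run the following stages for $\beta=0,1,2,\dots$, starting with all indices $p$ \emph{unfinished}. Let
\[
\Lambda_\beta=\sum_p\min(X_p,\beta)-\beta .
\]
If $\Lambda_\beta>B$, return ``too large''. Otherwise call $\Fit(d_p,\beta)$ for each unfinished $p$, and mark $p$ finished if the call succeeds. Stop once at most two indices are unfinished.
\item The leaders are now known. Use the coin to choose the center, and let $q$ be the other leader. Let $w$ be the total size of the non-leaders. Call $\Fit(d_q,B-w)$. If it succeeds, return the representation~\eqref{eq:center}. Otherwise return ``too large''.
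\end{enumerate}

\paragraph{Correctness.} At the start of stage $\beta$, the unfinished indices are those with $X_p\ge\beta$, and all other sizes are known. So $\Lambda_\beta$ can be computed. There are at least three unfinished indices at this point, and both leaders are among them. Hence $\Lambda_\beta=\sum_{p\ne c}\min(X_p,\beta)$, which is at most the size of $\cR(g)$. This justifies the early return. Also $\Lambda_\beta\ge2\beta$, so the stages end.

When Step 2 stops, every unfinished index has a larger size than every finished one. The sizes of the finished ones are known, so the leaders are determined. Finally, $\cR(g)$ has size $w+X_q$, which justifies Step 3.

\begin{lemma}[Budgets shrink]\label{lem:budget}
Suppose that all calls at a node $g$ have budget at most $B$. Let $B_p$ be the largest budget of a call at its child $d_p$, or $0$ if there is no such call. Then $\sum_pB_p^2\le B^2$.
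\end{lemma}

\begin{proof}
A call with a smaller budget runs an initial segment of the same stages. If it reaches Step 3, it does so with the same $q$ and $w$. So it suffices to consider the call with budget $B$, and we may assume that it reaches Step 2.

Let $\beta$ be the last stage in which recursive calls are made. In Step 2, child $p$ receives budgets of at most $\min(X_p,\beta)$. This number equals $\beta$ for both leaders and for at least one non-leader. Let $w$ be the sum of $\min(X_p,\beta)$ over the non-leaders. This agrees with the $w$ of Step 3 if that step is reached. We have
\[
\beta\le w\qquad\text{and}\qquad w+\beta=\Lambda_\beta\le B.
\]
So one leader receives budgets of at most $B-w$, and the other receives budgets of at most $\beta$. The non-leaders contribute at most $\beta w$ to the sum of squares. Therefore
\[
\sum_pB_p^2\le(B-w)^2+\beta^2+\beta w\le(B-w)^2+2(B-w)w\le B^2.\qedhere
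\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $S$ be the size of the input ensemble, and call $\Fit(f,S)$. Output the result, or output the input ensemble if the result is ``too large''. The output computes $f$ and is no larger than $\cR(f)$. By Lemma~\ref{lem:size}, its expected size is at most $N(f)^2\le\OPT^2$.

By Lemma~\ref{lem:budget}, the squares of the largest budgets at any one depth sum to at most $S^2$. So at most $(n+1)S^2$ nodes ever receive a positive budget, and only these make recursive calls. Each has at most $\max_im_i+1$ children, and each node is evaluated for at most $S+1$ budgets. The total running time is polynomial.
\end{proof}

\begin{thebibliography}{BBBKV00}
\small

\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 1992.

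\bibitem[AK95]{AK95} D.~Angluin and M.~Kharitonov. When won't membership queries help? \emph{J. Computer and System Sciences}, 1995.

\bibitem[Ang88]{Ang88} D.~Angluin. Queries and concept learning. \emph{Machine Learning}, 1988.

\bibitem[APS11]{APS11} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. In \emph{NIPS}, 2011.

\bibitem[BBBKV00]{BBBKV00} A.~Beimel, F.~Bergadano, N.~Bshouty, E.~Kushilevitz, and S.~Varricchio. Learning functions represented as multiplicity automata. \emph{J. ACM}, 2000.

\bibitem[BFS26]{BFS26} G.~Braulov, Y.~Filmus, and A.~Smal. Hitting is Nullstellensatz in disguise. arXiv:2612.37676, 2026.

\bibitem[BLQT22]{BLQT22} G.~Blanc, J.~Lange, M.~Qiao, and L.-Y.~Tan. Properly learning decision trees in almost polynomial time. \emph{J. ACM}, 2022.

\bibitem[BM02]{BM02} N.~Bshouty and Y.~Mansour. Simple learning algorithms for decision trees and multivariate polynomials. \emph{SIAM J. Computing}, 2002.

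\bibitem[BP96]{BP96} P.~Beame and T.~Pitassi. Simplified and improved resolution lower bounds. In \emph{FOCS}, 1996.

\bibitem[Bsh93]{Bsh93} N.~Bshouty. Exact learning via the monotone theory. In \emph{FOCS}, 1993.

\bibitem[BSV21]{BSV21} V.~Bhargava, S.~Saraf, and I.~Volkovich. Reconstruction algorithms for low-rank tensors and depth-3 multilinear circuits. In \emph{STOC}, 2021.

\bibitem[CG16]{CG16} T.~Chen and C.~Guestrin. XGBoost: A scalable tree boosting system. In \emph{KDD}, 2016.

\bibitem[EH89]{EH89} A.~Ehrenfeucht and D.~Haussler. Learning decision trees from random examples. \emph{Information and Computation}, 1989.

\bibitem[Fri01]{Fri01} J.~Friedman. Greedy function approximation: A gradient boosting machine. \emph{Annals of Statistics}, 2001.

\bibitem[GTZ97]{GTZ97} S.~Goreinov, E.~Tyrtyshnikov, and N.~Zamarashkin. A theory of pseudoskeleton approximations. \emph{Linear Algebra and its Applications}, 1997.

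\bibitem[KM93]{KM93} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Computing}, 1993.

\bibitem[KST23]{KST23} C.~Koch, C.~Strassle, and L.-Y.~Tan. Properly learning decision trees with queries is NP-hard. In \emph{FOCS}, 2023. arXiv:2307.04093.

\bibitem[KST24]{KST24} C.~Koch, C.~Strassle, and L.-Y.~Tan. Superconstant inapproximability of decision tree learning. In \emph{COLT}, 2024. arXiv:2407.01402.

\bibitem[NN93]{NN93} J.~Naor and M.~Naor. Small-bias probability spaces: Efficient constructions and applications. \emph{SIAM J. Computing}, 1993.

\bibitem[PSV22]{PSV22} S.~Peleg, A.~Shpilka, and B.~L.~Volk. Tensor reconstruction beyond constant rank. arXiv:2209.04177, 2022.

\bibitem[RS05]{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Computational Complexity}, 2005.

\bibitem[Sas93]{Sas93} T.~Sasao. AND-EXOR expressions and their optimization. In \emph{Logic Synthesis and Optimization}. Kluwer, 1993.

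\bibitem[Sie08]{Sie08} D.~Sieling. Minimization of decision trees is hard to approximate. \emph{J. Computer and System Sciences}, 2008.

\bibitem[SS96]{SS96} R.~Schapire and L.~Sellie. Learning sparse multivariate polynomials over a field with queries and counterexamples. \emph{J. Computer and System Sciences}, 1996.

\bibitem[Val84]{Val84} L.~Valiant. A theory of the learnable. \emph{Communications of the ACM}, 1984.

\bibitem[Var26]{Var26} G.~Vardi. Hardness of learning juntas and decision trees from subexponential LWE. arXiv:2611.41514, 2026.

\bibitem[VC71]{VC71} V.~Vapnik and A.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications}, 1971.

\bibitem[ZB00]{ZB00} H.~Zantema and H.~Bodlaender. Finding small equivalent decision trees is hard. \emph{International J. Foundations of Computer Science}, 2000.

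\end{thebibliography}
\end{document}
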